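\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,stmaryrd,booktabs}

\newcommand{\FIMALL}{\ensuremath{\mathit{FIMALL}^{\infty}_{\mu,\nu}}}
\newcommand{\Cfg}{\mathsf{Cfg}}
\newcommand{\Msg}{\mathsf{Msg}}
\newcommand{\snap}{\mathsf{snap}}
\newcommand{\fwd}{\mathbf{fwd}}
\newcommand{\pcut}{\mathbf{cut}}
\newcommand{\pclose}{\mathbf{close}}
\newcommand{\closed}{\mathrm{closed}}
\newcommand{\caseL}{\mathbf{case}\,L\,}
\newcommand{\caseR}{\mathbf{case}\,R\,}
\newcommand{\mR}[1]{\overrightarrow{#1}}
\newcommand{\mL}[1]{\overleftarrow{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Strong Progress for Session-Typed Processes without Cut Elimination}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Strong progress without cut elimination}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Linear logic}
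\keywords{Session types, strong progress, circular proofs}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
We give a short proof of Derakhshan and Pfenning's strong progress theorem for
guarded session-typed processes that communicate asynchronously. We colour each
channel of an infinite run by the dominant fixed point among the messages that
cross it, and we follow the colours down a typing derivation. The resulting lemma
yields both parts of the theorem: strong progress under every schedule, and a valid
cut-free proof of the strong progress predicate in their linear metalogic. The
argument uses neither cut elimination nor ordinals.
\end{abstract}

\section{Introduction}

A \emph{session type} prescribes the order and direction of the messages on a
channel~\cite{Honda93}. In the \emph{subsingleton fragment} a process has one
channel on its right and at most one on its left, so the processes of a
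configuration stand in a row~\cite{DeYoung16}. Only the two ends of the row are
visible to the environment.

Typing prevents such a row from deadlocking, but recursive processes can still talk
among themselves forever. The \emph{strong progress property} excludes this: the
computation must stop, with nothing left or with a process that needs a message
from the environment. Derakhshan and Pfenning~\cite{DP20} express this property as
a formula of an infinitary linear logic, \FIMALL. Their main theorem says that for
processes satisfying a guard condition the formula has a valid cut-free proof, and
that the validity of this proof ensures strong progress. Their argument has four
stages. They prove cut elimination for the whole logic, derive the formula using
cuts, validate that derivation through a bisimulation, and recover the behaviour of
the processes from a particular run of the cut elimination algorithm.

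In this paper we prove the same theorem from one combinatorial lemma about runs. We
take definitions from~\cite{DP20}, but no results from there or elsewhere.

{\bf A Colouring Argument.} Fix an infinite run. Give a channel the colour $\mu$ or
$\nu$ according to the dominant fixed point among the messages that cross it. Call
a process \emph{bad} if it has infinitely many descendants, its left channel is not
$\mu$, and its right channel is not $\nu$. A bad process has a bad child,
essentially because the channel created by a cut cannot have both colours. An
infinite line of bad processes is what the guard condition forbids. It follows that
the left external channel is $\mu$ or the right one is $\nu$.

{\bf Contributions.} After recalling the setting
(Sections~\ref{sec:logic}--\ref{sec:dynamics}), we prove this colouring lemma
directly for asynchronous runs, with no fairness assumption
(Section~\ref{sec:colour}). We then write down a cut-free derivation that
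transcribes the runs of a configuration. Strong progress and the validity of the
derivation both follow at once from the lemma (Section~\ref{sec:progress}). The
general cut elimination theorem of~\cite{DP20} is neither used nor reproved.

{\bf Other Related Work.} The closest earlier argument is Fortier and
Santocanale's proof that cut elimination is productive in singleton
logic~\cite{FS13}. They order the branches of a reduction trace into a complete
lattice and reach a contradiction by studying its greatest infinite branch and
infima of $\mu$-branches. That proof is adapted in~\cite{DP20}, and is invoked
in~\cite{DP22} for synchronous strong progress. Our forest of processes corresponds
to their trace. However, we never compare two branches or take a limit of branches:
we construct a single branch by a local choice.

For the multiplicative additive logic, Baelde, Doumane and Saurin~\cite{BDS16}
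prove cut elimination with a truth semantics tailored to a reduction sequence, and
Curzi and Leigh~\cite{CL26} prove it with reducibility candidates. Ciccone and
Padovani~\cite{CP22} obtain fair termination of processes from cut elimination.
These works treat richer type systems than ours. Our colours can be seen as truth
values that depend on the run, as in~\cite{BDS16}, and following bad processes
resembles following false sequents in a soundness proof~\cite{NW96,BS11}. The
saving is that a colour is read off the run, so fixed points need no interpretation
and no ordinal approximants.

That an infinite dialogue cannot be won by both parties is the classical reason why
winning strategies compose~\cite{AJ94,San02}. Here the observation is applied to all
the cuts that a run spawns, of which there may be infinitely many. Reading a
computation as a cut-free derivation is the processes-as-formulas idea of
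Miller~\cite{Miller92}.

\section{The metalogic and its validity condition}\label{sec:logic}

The logic \FIMALL{} has the usual intuitionistic linear sequent rules for $1$,
$\otimes$, $\multimap$, finite labelled $\oplus$ and $\&$, $\exists$, $\forall$ and
equality, together with cut and the identity axiom $F\vdash F$. The rule ${=}L$
infers $\Gamma,s=t\vdash F$ from $\Gamma\theta\vdash F\theta$, where $\theta$ is a
most general unifier of $s$ and $t$. It has no premise if there is no unifier.

A predicate may be defined by $T(\bar x)=^i_\mu F$ or $T(\bar x)=^i_\nu F$. The
number $i$ is its \emph{priority}. There are finitely many priorities, and each is
used only with $\mu$ or only with $\nu$. We always compare priorities as numbers,
so the least one is the most significant. The \emph{unfolding} rules $\mu L$,
$\mu R$, $\nu L$ and $\nu R$, read from the bottom up, replace a predicate by its
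definition. Derivations may be infinite.

Each formula in a derivation is annotated with a \emph{position variable} and a
\emph{generation}, written $\mathbf x^\alpha$. Its \emph{snapshot}
$\snap(\mathbf x^\alpha)$ is a list of formal coordinates $\mathbf x^\alpha_i$, one
for each priority in increasing order. Along a branch the rules record relations
between coordinates.
\begin{itemize}
\item An unfolding of priority $j$ turns $\mathbf x^\alpha$ into
  $\mathbf x^{\alpha+1}$ and records $\mathbf x^{\alpha+1}_i=\mathbf x^\alpha_i$
  for $i\ne j$. The rules $\mu L$ and $\nu R$ also record
  $\mathbf x^{\alpha+1}_j<\mathbf x^\alpha_j$.
\item The other logical rules pass the annotation of the principal formula to its
  subformula. For $F\otimes G$ and $F\multimap G$ it goes to $G$, and $F$ gets a
  fresh variable. This variable is recorded as equal to the old one for $\otimes$,
  and is unrelated to it for $\multimap$. A cut formula gets a fresh, unrelated
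  variable.
\end{itemize}
Snapshots are compared lexicographically, using the transitive closure of these
relations. An infinite branch is a \emph{left $\mu$-trace} if it carries an infinite
descending chain of snapshots of antecedents, and a \emph{right $\nu$-trace} if it
carries one of succedents. A derivation is \emph{valid} if each of its infinite
branches is one or the other.

\begin{definition}[Colour]
Consider a sequence of events, some of which carry a priority. If some priority
occurs infinitely often, let $p$ be the least such. The sequence has \emph{colour}
$\mu$ if $p$ is a $\mu$-priority, and colour $\nu$ if $p$ is a $\nu$-priority. If
no priority occurs infinitely often, its colour is \emph{neutral}.
\end{definition}

Adding or removing finitely many events does not change the colour. The next lemma
is the familiar link between lexicographic descent and parity (cf.~\cite{SE89}).

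\begin{lemma}\label{lem:parity}
Let $\mathbf x$ stay in the antecedent along an infinite branch. The snapshots of
its generations contain an infinite descending chain if and only if the unfoldings
applied to $\mathbf x$ have colour $\mu$. The same holds for the succedent and
colour $\nu$.
\end{lemma}
\begin{proof}
By the recorded relations, $\snap(\mathbf x^\alpha)>\snap(\mathbf x^{\alpha'})$
holds exactly when $\alpha<\alpha'$ and the least priority unfolded between these
generations is a $\mu$-priority. If $\mathbf x$ is unfolded finitely often, both
conditions of the lemma fail. Otherwise let $p$ be the least priority unfolded
infinitely often, and pass to a tail in which no smaller one is unfolded. Any
infinite chain has a link in this tail that spans an unfolding of priority $p$, so
$p$ is a $\mu$-priority. Conversely, if $p$ is a $\mu$-priority, the generations
created by these unfoldings form a chain. The succedent is dual.
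\end{proof}

\section{Session-typed processes}\label{sec:procs}

Fix a signature of type definitions $t=^i_\mu A$ and $t=^i_\nu A$, with priorities
at most $n$, each again used only with $\mu$ or only with $\nu$. Every session type
$A$ has a polarity, a finite set of messages $b$, and a continuation $A/b$ for each
message. We write $\cdot$ for the absence of a channel, and $\omega$ for a type or
$\cdot$.
\[
\begin{array}{@{}llll@{}}
\toprule
\text{Type } A & \text{Polarity} & \text{Messages } b & A/b\\
\midrule
\oplus\{\ell:A_\ell\}_{\ell\in I} & \text{positive} & \ell\in I & A_\ell\\
1 & \text{positive} & \closed & \cdot\\
t, \text{ where } t=^i_\mu A' & \text{positive} & \mu_t, \text{ of priority } i & A'\\
\&\{\ell:A_\ell\}_{\ell\in I} & \text{negative} & \ell\in I & A_\ell\\
t, \text{ where } t=^i_\nu A' & \text{negative} & \nu_t, \text{ of priority } i & A'\\
\bottomrule
\end{array}
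\]
Messages of positive types travel to the right, and those of negative types travel
to the left. Labels and $\closed$ carry no priority.

The judgment $\omega\vdash P::B$ gives the types of the left and right channels of
$P$. Figure~\ref{fig:typing} lists the processes and typing rules of~\cite{DP20},
grouped by polarity. We omit channel names, since $L$ and $R$ determine them, and
we write $\mathbf{wait}\,L;P$ as $\caseL(\closed\Rightarrow P)$. Process terms are
finite. Process variables $Y$ have mutually recursive definitions in a finite set
$V$, so typing derivations may be infinite.

\begin{figure}[t]
\small
\begin{gather*}
\frac{}{A\vdash\fwd::A}\qquad
\frac{\omega\vdash P::A\quad A\vdash Q::B}{\omega\vdash\pcut(P,Q)::B}\qquad
\frac{}{\cdot\vdash\pclose::1}\qquad
\frac{\omega\vdash P::B\quad (\omega\vdash Y=P::B)\in V}{\omega\vdash Y::B}\\[6pt]
\frac{\omega\vdash P::B/b}{\omega\vdash R.b;P::B}\ (B\ne1\text{ positive})\qquad
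\frac{A/b\vdash P_b::B\ \text{ for all }b}{A\vdash\caseL(b\Rightarrow P_b)_b::B}\
(A\text{ positive})\\[6pt]
\frac{A/b\vdash P::B}{A\vdash L.b;P::B}\ (A\text{ negative})\qquad
\frac{\omega\vdash P_b::B/b\ \text{ for all }b}
     {\omega\vdash\caseR(b\Rightarrow P_b)_b::B}\ (B\text{ negative})
\end{gather*}
\caption{Typing rules for processes.}\label{fig:typing}
\end{figure}

A cut \emph{replaces} the right channel in its first premise and the left channel
in its second. The guard condition of~\cite{DP20} is the validity condition applied
to typing derivations. Channels act as position variables, the rules for $\mu_t$
and $\nu_t$ act as unfoldings, and labels leave all coordinates equal. Distinct
channels are never related, so a descending chain stays within one channel. By
Lemma~\ref{lem:parity} the condition therefore reads as follows.

\begin{definition}[Guard condition]\label{def:guard}
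A typed process is \emph{guarded} if every infinite branch of its typing derivation
has a tail on which either
\begin{itemize}
\item the left channel is never replaced, and the messages sent or received on it
  have colour $\mu$, or
\item the right channel is never replaced, and the messages sent or received on it
  have colour $\nu$.
\end{itemize}
\end{definition}

In~\cite{DP20} the condition is imposed on the definitions in $V$. It then holds
for all processes over $V$, because every infinite branch passes through a call.

\section{Asynchronous dynamics}\label{sec:dynamics}

A configuration of processes $\bar x^\alpha:\omega\Vdash\cC::(y^\beta:B)$ is built
from typed processes and the empty configuration $\cdot$ by composition
$\cC_1\mid\cC_2$ along a channel of matching type. Here $\bar x^\alpha$ is absent
if $\omega=\cdot$. Its behaviour is specified in~\cite{DP20} by the predicate
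$\Cfg$ of Figure~\ref{fig:cfg}, in which $\Msg$ is an atomic predicate. The letters
$c,d$ range over \emph{channel terms} $z^{\eta+k}$, where the name $z$ and the
generation $\eta$ are variables and $k\in\mathbb N$. The term $c^+$ is $c$ with $k$
increased by one. The term of an absent channel is a dummy, written $\cdot$, on
which no formula depends.

\begin{figure}[t]
\small
\[
\begin{array}{lcl}
\Cfg_{c,c}(\cdot) &=^{n+2}_\mu& 1\\
\Cfg_{c,d}(\cC_1\mid\cC_2) &=^{n+2}_\mu&
  \exists z.\exists\eta.\,\Cfg_{c,z^\eta}(\cC_1)\otimes\Cfg_{z^\eta,d}(\cC_2)\\
\Cfg_{c,d}(\pcut(P,Q)) &=^{n+2}_\mu&
  \exists z.\exists\eta.\,\Cfg_{c,z^\eta}(P)\otimes\Cfg_{z^\eta,d}(Q)\\
\Cfg_{c,d}(\fwd) &=^{n+2}_\mu& (c=d)\\
\Cfg_{\cdot,d}(\pclose) &=^{n+2}_\mu& \Msg(d.\closed)\otimes1\\
\Cfg_{c,d}(R.b;P) &=^{n+2}_\mu& \Msg(d.b)\otimes\Cfg_{c,d^+}(P)\\
\Cfg_{c,d}(L.b;P) &=^{n+2}_\mu& \Msg(c.b)\otimes\Cfg_{c^+,d}(P)\\
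\Cfg_{c,d}(\caseL(b\Rightarrow P_b)_b) &=^{n+2}_\mu&
  \&\{b:\Msg(c.b)\multimap\Cfg_{c^+,d}(P_b)\}_b\\
\Cfg_{c,d}(\caseR(b\Rightarrow P_b)_b) &=^{n+2}_\mu&
  \&\{b:\Msg(d.b)\multimap\Cfg_{c,d^+}(P_b)\}_b\\
\Cfg_{c,d}(Y) &=^{n+1}_\nu& \Cfg_{c,d}(P)\qquad\text{where $Y=P$ is in $V$}
\end{array}
\]
\caption{The predicate $\Cfg$, with its type parameters suppressed. The outer $\&$
is omitted when the message is $\closed$, $\mu_t$ or $\nu_t$.}\label{fig:cfg}
\end{figure}

Operationally, a sender leaves its message behind and carries on, and messages are
received in order at the other end of the channel. We make this reading explicit as
rewriting. A \emph{configuration} is a list $E_1\cdots E_m$ of processes and pending
messages, with typings $\omega_{i-1}\vdash E_i::\omega_i$. Pending messages are
typed by $A/b\vdash\mR b::A$ for positive $A$, and by $A\vdash\mL b::A/b$ for
negative $A$. The order of the list does the work of the generations. The
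\emph{internal steps} apply anywhere in the list:
\[
\begin{array}{ll}
\text{call} & Y\to P\quad\text{where $Y=P$ is in $V$}\\
\text{spawn} & \pcut(P,Q)\to P\ Q\\
\text{forward} & \fwd\to\text{(empty list)}\\
\text{send} & R.b;P\to P\ \mR b\qquad L.b;P\to\mL b\ P\qquad
              \pclose\to\mR{\closed}\\
\text{receive} & \mR a\ \caseL(b\Rightarrow P_b)_b\to P_a\qquad
                 \caseR(b\Rightarrow P_b)_b\ \mL a\to P_a.
\end{array}
\]
Two further kinds of step exchange a message with the environment. An \emph{output}
removes $\mL b$ from the left end or $\mR b$ from the right end. A configuration is
\emph{waiting} if it begins with $\caseL(b\Rightarrow P_b)_b$ or ends with
$\caseR(b\Rightarrow P_b)_b$. An \emph{input} of $a$ replaces that process by $P_a$.

Internal steps preserve the two end types, and an input or output of $b$ changes
the type $A$ at its end to $A/b$. Every new process is a premise of the typing rule
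of the process it replaces. Hence steps preserve typing and guardedness.

A \emph{run} is any sequence of steps, and a \emph{computation} is a run without
inputs. A configuration has \emph{strong progress} if all its computations are
finite and every maximal one ends in an empty or waiting configuration. The second
half of this property is ordinary progress.

\begin{lemma}\label{lem:progress}
A configuration with no internal step and no output is empty or waiting.
\end{lemma}
\begin{proof}
Say that $\mR b$ and $\caseR$ face right, and that $\mL b$ and $\caseL$ face left.
Any other element can step. If the list is neither empty nor waiting, its first
element faces right and its last faces left, so two neighbours face each other. They
are $\mR b$ and $\caseL$ if the type between them is positive, and $\caseR$ and
$\mL b$ if it is negative. Either pair can step.
\end{proof}

\section{Colouring an infinite run}\label{sec:colour}

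\begin{example}
Here is a reduced form of the Ping and Pong processes of~\cite{DP20}. Let
$s=^1_\mu t$ and $t=^2_\nu s$, and define $\cdot\vdash\mathsf{Ping}::s$ and
$s\vdash\mathsf{Pong}::1$ by
\[
\mathsf{Ping}=R.\mu_s;\caseR(\nu_t\Rightarrow\mathsf{Ping}),\qquad
\mathsf{Pong}=\caseL(\mu_s\Rightarrow L.\nu_t;\mathsf{Pong}).
\]
Together they run forever, and the messages between them have colour $\mu$. This
colour justifies the recursion of $\mathsf{Pong}$ and points to $\mathsf{Ping}$ as
the unguarded process. With the priorities exchanged, the colour is $\nu$ and it
points to $\mathsf{Pong}$. The proof below makes this choice at every cut.
\end{example}

\begin{lemma}[Colouring]\label{lem:colour}
In every infinite run of a configuration whose processes are guarded, the messages
exchanged with the environment on the left have colour $\mu$, or those exchanged on
the right have colour $\nu$.
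\end{lemma}
\begin{proof}
Every step other than an output replaces one process by at most two
\emph{children}. This arranges the process occurrences of the run in a forest, whose
paths are paths in the typing derivations of the initial processes. Call a process
\emph{active} if it has infinitely many descendants. An active process has an active
child. Outputs shorten the list, so infinitely many steps are not outputs, and some
initial process is active.

We mark the channels by inserting \emph{bars} into the list. Initially there is one
bar at each end and one between any two successive processes. A spawn puts a new bar
between its two children. Bars are never moved or erased, even by a forward, and
they do not obstruct steps: a process is rewritten where it stands. Each process has
a left and a right bar, which it passes on to its children, except that the two
children of a spawn share the new bar. From the creation of a process onwards, the
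processes between its bars are exactly itself and its descendants.

When a message is received, input or output, we say that it \emph{crosses} all bars
between its position and its recipient. For this purpose the environment sits just
outside the two end bars. A message never passes over a process. The \emph{colour of
a bar} is the colour of the sequence of messages that cross it. The end bars are
crossed exactly by the messages exchanged with the environment. So suppose, for a
contradiction, that the left end bar is not $\mu$ and the right end bar is not
$\nu$.

\smallskip\noindent
\emph{(i) The two bars of an inactive process have the same colour.}
Only finitely many messages ever stand between these bars or are received between
them. Every other message crosses both bars or neither.

\smallskip\noindent
\emph{(ii) There is an infinite path of bad processes}, where a process is
\emph{bad} if it is active, its left bar is not $\mu$, and its right bar is not
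$\nu$.

Consider a row of processes, at least one of them active, in which neighbours share
a bar, the first bar is not $\mu$, and the last bar is not $\nu$. We claim that it
contains a bad process. By (i) the colour does not change across an inactive
process. Hence the right bar of the last active process is not $\nu$. Take the first
active process whose right bar is not $\nu$. Its left bar is $\nu$ if an active
process precedes it, and otherwise has the colour of the first bar. In both cases
the process is bad.

The initial processes form such a row, and so do the children of any bad process.
This gives the path.

\smallskip\noindent
\emph{(iii) This path violates the guard condition.}
Suppose that it satisfies the first alternative of Definition~\ref{def:guard}. Then
the processes on a tail of the path have the same left bar $z$, and the least
priority $p$ that they send or receive infinitely often on the left is a
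$\mu$-priority. Messages of priority $p$ travel to the right, so these processes
receive them.

No process stands between $z$ and the current process of the tail, and a new message
appears there only when that process sends it to the left. Hence, with finitely many
exceptions, every message that the tail receives from the left crosses $z$, and
every message that crosses $z$ is sent or received by the tail on its left. So
priority $p$ crosses $z$ infinitely often and no smaller priority does. Thus $z$ has
colour $\mu$, although it is the left bar of a bad process. Symmetrically, the second
alternative gives a bad process a right bar of colour $\nu$.
\end{proof}

\section{Strong progress and its cut-free proof}\label{sec:progress}

The formula for strong progress in~\cite{DP20} uses a predicate $[c:\omega]$ with the
following clauses:
\[
\begin{array}{lcll}
{[c:A]} &=& \oplus\{b:\Msg(c.b)\otimes[c^+:A/b]\}_b & \text{for positive }A,\\
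{[c:A]} &=& \&\{b:\Msg(c.b)\multimap[c^+:A/b]\}_b & \text{for negative }A,\\
{[\cdot:\cdot]} &=& 1.
\end{array}
\]
The outer $\oplus$ or $\&$ is omitted when $A$ is $1$ or a type variable. The clause
for a type variable $t$ has the same priority and the same kind, $\mu$ or $\nu$, as
$t$. The other clauses are $\mu$-clauses of priority $n+2$. For closed and open
configurations, respectively, the formula is
\begin{align*}
\cC\in\llbracket\cdot\vdash y^\beta{:}B\rrbracket &:=
  \Cfg_{\cdot,y^\beta}(\cC)\multimap[y^\beta:B],\\
\cC\in\llbracket x^\alpha{:}A\vdash y^\beta{:}B\rrbracket &:=
  \forall X.\bigl((\forall z.\forall\eta.\,
  X\in\llbracket\cdot\vdash z^\eta{:}A\rrbracket)\multimap
  (X\mid\cC)\in\llbracket\cdot\vdash y^\beta{:}B\rrbracket\bigr).
\end{align*}

As in~\cite{DP20}, we use clauses given by pattern matching as unfolding rules. In
particular, unfolding $\Cfg_{c,d}(\cdot)$ on the left unifies $c$ with $d$. One may
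expand the patterns into $\oplus$, $\exists$ and equations. Each unfolding then takes
finitely many more cut-free inferences, in which ${=}L$ closes the clauses that do
not match and any extra unfolding has priority $n+2$. This affects none of the
arguments below.

\begin{lemma}\label{lem:derivation}
For every configuration of processes $\bar x^\alpha:\omega\Vdash\cC::(y^\beta:B)$
there is a cut-free derivation $\cD_\cC$ of
$\cC\in\llbracket\bar x^\alpha:\omega\vdash y^\beta:B\rrbracket$ in which each
infinite branch follows an infinite run of $\cC$. The branch is a left $\mu$-trace if
the messages that the run exchanges with the environment on the left have colour
$\mu$. It is a right $\nu$-trace if those on the right have colour $\nu$.
\end{lemma}
\begin{proof}
A sequent \emph{represents} a configuration $E_1\cdots E_m$ with types
$\omega_0,\dots,\omega_m$ if it is
\[
[c_0:\omega_0],\ F_1,\dots,F_m\ \vdash\ [c_m:\omega_m],
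\]
with the first antecedent left out when $\omega_0=\cdot$. Here $c_0,\dots,c_m$ are
channel terms, terms separated by a process share no variable, and
\[
F_i=\begin{cases}
\Cfg_{c_{i-1},c_i}(E_i) & \text{if $E_i$ is a process},\\
\Msg(c_i.b), \text{ with } c_{i-1}=c_i^+, & \text{if } E_i=\mR b,\\
\Msg(c_{i-1}.b), \text{ with } c_i=c_{i-1}^+, & \text{if } E_i=\mL b.
\end{cases}
\]

We work from the bottom up. If $\cC$ is closed, ${\multimap}R$ leaves
$\Cfg_{\cdot,y^\beta}(\cC)\vdash[y^\beta:B]$. If $\cC$ is open, apply $\forall R$ and
then ${\multimap}R$ twice. Unfold $\Cfg(X\mid\cC)$ and split it by $\exists L$ and
$\otimes L$, which introduces a fresh $z^\eta$. Instantiate the hypothesis on $X$ at
$z^\eta$ and apply ${\multimap}L$ to it, closing the first premise by the identity on
$\Cfg_{\cdot,z^\eta}(X)$. This leaves
$[z^\eta:\omega],\Cfg_{z^\eta,y^\beta}(\cC)\vdash[y^\beta:B]$. In both cases,
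unfolding the compositions and empty configurations in $\cC$, with $\exists L$,
$\otimes L$ and $1L$, leads to a sequent that represents $\cC$.

Each step is now carried out by a finite, nonempty block of inferences.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Step & Unfold & Then apply\\
\midrule
call & $F_i$ & nothing\\
spawn & $F_i$ & $\exists L$ twice, $\otimes L$\\
forward & $F_i$ & ${=}L$\\
send & $F_i$ & $\otimes L$, followed by $1L$ for $\pclose$\\
receive $b$ & $F_i$ & $\&L$ at $b$, ${\multimap}L$\\
output $b$ on the left & $[c_0:\omega_0]$ & $\&L$ at $b$, ${\multimap}L$\\
output $b$ on the right & $[c_m:\omega_m]$ & $\oplus R$ at $b$, $\otimes R$\\
input on the left & $[c_0:\omega_0]$ &
  $\oplus L$; for each $b$, $\otimes L$ and the block for receiving $b$\\
input on the right & $[c_m:\omega_m]$ &
  $\&R$; for each $b$, ${\multimap}R$ and the block for receiving $b$\\
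\bottomrule
\end{tabular}
\end{center}
Here $E_i$ is the process that steps. The additive rule is skipped when the clause
has no outer $\oplus$ or $\&$. An antecedent $[\cdot:\cdot]$ is removed at once by
$\mu L$ and $1L$. The first premise of each ${\multimap}L$ and $\otimes R$ is an
identity $\Msg(c.b)\vdash\Msg(c.b)$. In a forward, the two terms $z^{\eta+k}$ and
$w^{\zeta+l}$ share no variable. If, say, $k\le l$, their most general unifier is
$z:=w$, $\eta:=\zeta+(l-k)$, and it changes no term that another process separates
from them. Comparison with the clauses shows that the remaining premise of each block
represents the next configuration. An input block has one such premise for each
possible message.

To obtain $\cD_\cC$, repeat the following at every open premise. If an internal step
or an output is available, apply the block of any one of them. Otherwise, by
Lemma~\ref{lem:progress}, the configuration is waiting or empty. If it is waiting,
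apply the input block at a waiting end. If it is empty, the sequent is
$[c:A]\vdash[c:A]$ or ${}\vdash[\cdot:\cdot]$, and we close it by the identity or by
$\mu R$ and $1R$.

An infinite branch passes through infinitely many blocks, so it follows an infinite
run. The formula $[c_0:\omega_0]$ is unfolded once for each message exchanged on the
left. This unfolding has the priority of the message if there is one, and priority
$n+2$ otherwise. The position variable then passes to $[c_0^+:\omega_0/b]$, which is
the second operand of $\otimes$ or $\multimap$. Messages have priorities at most $n$.
So if the messages on the left have colour $\mu$, the unfoldings of this variable
also have colour $\mu$, and the branch is a left $\mu$-trace by
Lemma~\ref{lem:parity}. The right side is dual.
\end{proof}

\begin{theorem}[Derakhshan and Pfenning~\cite{DP20}]\label{thm:main}
Let $\bar x^\alpha:\omega\Vdash\cC::(y^\beta:B)$ be a configuration of guarded
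processes. Then $\cC\in\llbracket\bar x^\alpha:\omega\vdash y^\beta:B\rrbracket$ has
a valid cut-free proof in \FIMALL. Moreover, $\cC$ has strong progress, and so does
every configuration reachable from it.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:colour} and~\ref{lem:derivation}, each infinite branch of
$\cD_\cC$ is a left $\mu$-trace or a right $\nu$-trace. Thus $\cD_\cC$ is a valid
cut-free proof.

The processes of any reachable configuration are guarded. A computation has no
inputs, so it exchanges no $\mu_t$ on the left and no $\nu_t$ on the right. By
Lemma~\ref{lem:colour} it is finite. If it is maximal, it ends in an empty or waiting
configuration by Lemma~\ref{lem:progress}.
\end{proof}

The statement in~\cite{DP20} presents strong progress as a consequence of the
validity of the cut-free proof. We did not need this implication, but it holds for
our derivation even without the guard condition.

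\begin{proposition}
Let $\cC$ be any typed configuration of processes. If $\cD_\cC$ is valid, then $\cC$
has strong progress.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:progress} it suffices to exclude an infinite computation. Suppose
that $\cC$ has one. Distinct internal or output steps of a configuration rewrite
disjoint elements, and neither disables the other, so they commute. Each such step
therefore preserves the existence of an infinite computation: move it to the front if
the computation takes it, and prepend it otherwise. Hence $\cD_\cC$ has an infinite
branch without input blocks.

This branch contains no $\nu R$, and every $\mu L$ on it has priority $n+2$, the last
coordinate. The snapshots in a descending chain must then agree in all other
coordinates. So their annotations stem from a single formula, through logical rules
and unfoldings of priority $n+2$ only. The clauses of that priority recurse on proper
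subterms of a configuration, process or type, or end in $[\cdot:\cdot]$. Thus only
finitely many annotations arise in this way, and the chain is finite. This
contradicts the validity of $\cD_\cC$.
\end{proof}

\section{Conclusion}

We proved the strong progress theorem for guarded processes by colouring the channels
of an infinite run and following the colours along one branch of a typing derivation.
Applied to runs without inputs, the colouring lemma gives termination. Applied to all
runs, it validates a derivation that is cut-free by construction.

The argument relies on the subsingleton setting, where each channel carries a single
sequence of messages and so has a single colour. When channels can be sent along
channels, that sequence becomes a tree. We leave open whether an equally short
argument exists in that setting.

\end{document}
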